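\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\QD}{\mathcal{QD}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GO}{GO}

\title[A fixed point approach to Quillen's conjecture]
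{A fixed point approach to Quillen's conjecture for symmetric and classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D30; 05E45, 20G40, 55U10}

\begin{document}

\begin{abstract}
D\'iaz Ramos and Mazza proved Quillen's conjecture at an odd prime $p$
for most alternating and symmetric groups and most finite classical
groups in characteristic other than $p$. We define \emph{rigid
subgroups} and use them to give a short proof of their theorem, based on
Schur's lemma and linear algebra. A separate argument recovers their
sharper conclusion, the Quillen dimension property.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite group and $p$ is a prime divisor of $|G|$.
The non-trivial elementary abelian $p$-subgroups of $G$ form a poset
$\A_p(G)$ under inclusion. Its chains are the simplices of a complex
$|\A_p(G)|$ of dimension $\rk_p(G)-1$, where the $p$-rank $\rk_p(G)$ is
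the largest $r$ such that $G$ contains $(C_p)^r$. As usual, $O_p(G)$
stands for the $p$-core of $G$, and $\widetilde H_*$ for reduced integral
homology.

\begin{conjecture}[Quillen \cite{Q}]
A group $G$ with $O_p(G)=1$ has non-contractible $|\A_p(G)|$.
\end{conjecture}

\begin{defn}[\cite{AS}]
We say that $G$ has the \emph{Quillen dimension property} $\QD_p$ when
$\widetilde H_{\rk_p(G)-1}(|\A_p(G)|)$ is non-zero.
\end{defn}

D\'iaz Ramos and Mazza \cite[Theorem 1.3]{DM} prove the conjecture at odd
primes for most alternating, symmetric and classical groups. They build
explicit cycles from \emph{admissible collections}, which they find using
the $p$-local structure of each family and, for some groups over $\FF_2$,
a computer. Their cycles give $\QD_p$, a property studied for these
groups by Aschbacher and Smith \cite[Theorem 3.1]{AS}.

The conjecture itself was established for almost simple groups by
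Aschbacher and Kleidman \cite{AK}. Following Robinson \cite{Rob}, they
look for a suitable $p'$-subgroup with no fixed point on the poset. In a
group of Lie type one can take a Sylow subgroup for the defining
characteristic and control its overgroups through the theory of parabolic
subgroups; see also \cite{PS} and \cite[Lemma 6.2]{Pit}. The conjecture is
now known at all odd primes \cite{AS,PS,DR}, and a proof at all primes is
announced in \cite{OAI}. These general results depend on the
classification of the finite simple groups. We use none of the results
just mentioned.

We follow the fixed point strategy of \cite{Rob,AK}, but with an
\emph{elementary abelian} subgroup. Schur's lemma then reduces the problem
to the centralizers of its hyperplanes, a device familiar from coprime
action and signalizer functor theory. These centralizers can be read off
from the natural representation, and we obtain the following.

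\begin{thm}\label{thm:main}
Let $p$ be odd. Then $G$ satisfies Quillen's conjecture at $p$ whenever
one of the following holds.
\begin{enumerate}
\item[(i)] $G=\Alt_n$ or $\Sym_n$, and either $p\geq5$ or
$n\not\equiv3\pmod4$.
\item[(ii)] $G$ is a linear, symplectic or orthogonal group over $\FF_q$
with $p\nmid q$, or a unitary group over $\FF_{q^2}$ with $p\nmid q(q+1)$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.3]{DM}. There, $p=3$ is allowed in (i) only
for $n=4,5,8$, and (ii) omits the symplectic and orthogonal groups over
$\FF_2$ and $\PSL_3(q)$ with $q\equiv1\pmod3$. Our proof constructs no
cycles and does not depend on the order of $q$ modulo $p$. It uses no
$BN$-pairs, no simplicity theorems and no computer, and it needs no
information on $p$-ranks beyond an easy bound in dimension at most $4$.

So that nothing is lost in comparison with \cite{DM}, we also prove
$\QD_p$ in all the cases for which it is stated there.

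\begin{thm}\label{thm:qd}
Let $G$ and $p$ be as in Theorem~\ref{thm:main}, with $O_p(G)=1$. If
$p=3$, assume in {\rm(i)} that $n=4,5$ or $8$, and in {\rm(ii)} that $G$
is neither symplectic or orthogonal over $\FF_2$, nor linear with
$G/Z(G)=\PSL_3(q)$ and $q\equiv1\pmod3$. Then $G$ has $\QD_p$.
\end{thm}

In Section~\ref{sec:rigid} we define rigid subgroups and show that they
obstruct contractibility. In Section~\ref{sec:appl} we exhibit one in
each family, which completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:qd} serves only to prove Theorem~\ref{thm:qd}.

\section{Rigid subgroups}\label{sec:rigid}

In this section $\ell$ is a prime different from $p$.

\begin{defn}[Rigid subgroup]\label{def:rigid}
A non-trivial elementary abelian $\ell$-subgroup $A$ of $G$ is
\emph{rigid} if
\begin{enumerate}
\item[(a)] $C_G(B)\leq N_G(A)$ for every subgroup $B$ of index $\ell$ in
$A$, and
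\item[(b)] $C_G(A)$ has no element of order $p$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:rigid}
If $G$ has a rigid $\ell$-subgroup $A$, then $\ell$ divides the Euler
characteristic of $|\A_p(G)|$. In particular, $|\A_p(G)|$ is not
contractible.
\end{thm}

\begin{proof}
Suppose that $A$ normalizes some $E\in\A_p(G)$, and take such an $E$
minimal. Then $E$ is an irreducible $\FF_pA$-module. By Schur's lemma, $A$
acts on it through a subgroup of the multiplicative group of a finite
field, hence through a cyclic group. So $E$ centralizes a subgroup of index
$\ell$ in $A$, and $E$ normalizes $A$ by (a). Therefore
$[E,A]\leq E\cap A=1$, contrary to (b).

A group that stabilizes a chain of subgroups normalizes each of its terms.
Hence $A$ stabilizes no simplex, and every $A$-orbit of simplices has
length divisible by $\ell$.
\end{proof}

For a few small groups we use Quillen's observation
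\cite[Proposition 2.10]{Q} instead.

\begin{lem}\label{lem:tree}
Quillen's conjecture holds for $G$ if $\rk_p(G)\leq2$.
\end{lem}

\begin{proof}
Here $|\A_p(G)|$ is a graph. If it is contractible then it is a finite
tree, and $G$ stabilizes its centre, which is a vertex or an edge. So $G$
normalizes a member of $\A_p(G)$.
\end{proof}

\section{Applications to alternating and classical groups}\label{sec:appl}

From now on, $G$ and $p$ are as in Theorem~\ref{thm:main}. We assume that
$O_p(G)=1$, since otherwise there is nothing to prove. In each family we
check (a) in the same way: $A$ is attached to a geometric object, and
every $B$ is large enough to determine that object.

\begin{prop}\label{prop:sym}
In case {\rm(i)}, $G$ has a rigid $2$-subgroup.
\end{prop}

\begin{proof}
We have $n\geq4$, because $p$ divides $|G|$. Put $k=\lfloor n/4\rfloor$
and choose disjoint $4$-subsets $X_1,\dots,X_k$ of $\{1,\dots,n\}$. Let
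$K_i$ be the normal four-group of $\Sym(X_i)$, and let
$A=K_1\times\dots\times K_k\leq\Alt_n$.

A subgroup $B$ of index $2$ in $A$ contains a non-identity element of each
$K_i$, and the support of this element is $X_i$. So $C_G(B)$ stabilizes
every $X_i$ and normalizes $A$. As $K_i$ is self-centralizing in
$\Sym(X_i)$, we get $C_G(A)\leq A\times\Sym_{n-4k}$, and $n-4k<p$ by
hypothesis.
\end{proof}

We turn to case (ii), and let $\ell$ be the characteristic of $\FF_q$.
Classical groups are understood as in \cite[Section 4]{DM}. Thus we allow
all isogeny types \cite[Table 22.1]{MT}, the full isometry groups, and the
central quotients of groups lying between $\SL_n(q)$ and $\GL_n(q)$ or
between their unitary analogues.

\begin{remark}\label{rem:versions}
Passing to a normal subgroup of $p'$-index, or to the quotient by a central
$p'$-subgroup, changes neither the poset $\A_p$ nor the condition $O_p=1$.
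The versions of a symplectic or orthogonal group are linked by such steps,
as the indices and orders involved are powers of $2$. The same holds for a
unitary group, where they divide $q+1$. In a linear group we may factor out
the centre, which is a $p'$-group because $O_p(G)=1$.
\end{remark}

So there are two cases, according to the natural module $V$, whose
dimension we call $n$.
\begin{enumerate}
\item[(L)] $\PSL(V)\leq G\leq\PGL(V)$ and $n\geq3$.
\item[(I)] $G=\Isom(V)$ is the full isometry group of a non-degenerate
symplectic, unitary or orthogonal space.
\end{enumerate}
Linear groups with $n=2$ are placed in (I) by means of $\SL_2(q)=\Sp_2(q)$.
Orthogonal groups of odd dimension in characteristic $2$ are regarded as
symplectic groups, so the form $(\;,\,)$ on $V$ is non-degenerate
throughout (I). We write $[V,g]=(g-1)V$, and $[V,B]$ for the sum of the
$[V,g]$ with $g\in B$. Recall that $[V,g]^\perp$ is the fixed space of an
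isometry $g$.

\begin{prop}\label{prop:lin}
In case {\rm(L)}, $G$ has a rigid $\ell$-subgroup.
\end{prop}

\begin{proof}
Fix a hyperplane $H$ of $V$. Its stabilizer in $\PGL(V)$ is the affine
group of the affine space $\PP(V)\setminus\PP(H)$. The translations form a
normal self-centralizing subgroup $A$ of the affine group. They are induced
by transvections, so $A\leq G$.

Since $|A|=q^{n-1}>\ell$, a subgroup $B$ of index $\ell$ in $A$ contains a
non-trivial translation, whose set of fixed points is $\PP(H)$. So $C_G(B)$
lies in the affine group. This gives (a), and also $C_G(A)=A$.
\end{proof}

\begin{prop}\label{prop:sp}
If $V$ is symplectic or unitary and $n\geq4$, then $G$ has a rigid
$\ell$-subgroup.
\end{prop}

\begin{proof}
Put $\bar\lambda=\lambda^q$ for a scalar $\lambda$, so that
$\bar\lambda=\lambda$ in the symplectic case. After scaling the form, we
have $(u,v)=-\overline{(v,u)}$ in both cases. Let $M$ be a totally
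isotropic subspace of dimension $m=\lfloor n/2\rfloor\geq2$, and let
\[
A=\{g\in G\mid [V,g]\leq M\}.
\]
Elements of $A$ fix $M^\perp$ pointwise. So, for any basis $v_1,\dots,v_m$
of $M$, they have the shape
\[
t_S\colon u\longmapsto u+\sum_{i,j}S_{ij}\,(u,v_j)\,v_i .
\]
Expanding $(t_Su,t_Sw)$ shows that $t_S$ is an isometry exactly when
$S_{ij}=\overline{S_{ji}}$ for all $i,j$. As $t_St_T=t_{S+T}$, the group
$A$ is an elementary abelian $\ell$-group.

Let $B$ have index $\ell$ in $A$. If $[V,B]\neq M$, choose the basis so
that $[V,B]\leq\langle v_1,\dots,v_{m-1}\rangle$. Then the last row of $S$
vanishes for all $t_S\in B$, whence $|A:B|\geq q^m>\ell$, which is false.
So $[V,B]=M$. Therefore $C_G(B)$ stabilizes $M$ and normalizes $A$.

Suppose that $x\in C_G(A)$ has order $p$, and let $0\neq v\in M$. The
transvection $u\mapsto u+(u,v)v$ lies in $A$, and $x$ conjugates it to
$u\mapsto u+(u,xv)xv$. Hence $xv=\lambda v$ with $\lambda\bar\lambda=1$.
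Now $\lambda^p=1$, where $p$ is odd and, in the unitary case, prime to
$q+1$. So $\lambda=1$. Thus $x$ is trivial on $M$, and dually on
$V/M^\perp$. It is also trivial on $M^\perp/M$, which is zero or a unitary
space with $q+1$ isometries. So $x$ is unipotent, contradicting
$p\neq\ell$.
\end{proof}

\begin{prop}\label{prop:orth}
If $V$ is orthogonal and $n\geq5$, then $G$ has a rigid $\ell$-subgroup.
\end{prop}

\begin{proof}
Let $Q$ be the quadratic form, let $v,v'$ be singular vectors with
$(v,v')=1$, and put $W=\langle v,v'\rangle^\perp$. For $w\in W$, the Siegel
transformation $\rho_w\in G$ is given by
\[
v\mapsto v,\qquad u\mapsto u-(u,w)v\quad(u\in W),\qquad
v'\mapsto v'+w-Q(w)v .
\]
We have $\rho_w\rho_{w'}=\rho_{w+w'}$, so these maps form a group
$A\cong(W,+)$. It acts regularly on the singular points outside $v^\perp$.
So the stabilizer of $\langle v\rangle$ in $G$ is $AL$, where $L$ is the
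stabilizer of both $\langle v\rangle$ and $\langle v'\rangle$. An element
of $L$ that acts as $\lambda$ on $\langle v\rangle$ and as $h$ on $W$
conjugates $\rho_w$ to $\rho_{\lambda hw}$. Hence $AL$ normalizes $A$. Such
an element centralizes $A$ only if the isometry $h$ is the scalar
$\lambda^{-1}$, which forces $\lambda=\pm1$. Thus $C_{AL}(A)=\pm A$, and it
only remains to show that $C_G(B)\leq AL$ when $|A:B|=\ell$.

As $|W|\geq q^3>\ell^2$, we have $|B|>|W|^{1/2}$. A subspace of $W$ on
which $(\;,\,)$ vanishes has at most $|W|^{1/2}$ elements. So there are
$\rho_w,\rho_{w'}\in B$ with $(w',w)\neq0$. The map
$(\rho_w-1)(\rho_{w'}-1)$ kills $v$ and $W$ and sends $v'$ to $-(w',w)v$.
Its image is $\langle v\rangle$, which is therefore stabilized by $C_G(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:rigid} and the four propositions leave only case (I) with
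$n\leq3$, or with $V$ orthogonal and $n=4$. Any $E\in\A_p(G)$ is
diagonalizable over $\overline{\FF}_q$, and its elements have determinant
$1$. So $E$ has rank at most $2$ if $n\leq3$. If $V$ is orthogonal and
$n=4$, then $V$ is self-dual and $p$ is odd, so the characters of $E$ on it
have the form $\alpha,\alpha^{-1},\beta,\beta^{-1}$. Again the rank is at
most $2$, and Lemma~\ref{lem:tree} applies.
\end{proof}

\section{The Quillen dimension property}\label{sec:qd}

We now assume the hypotheses of Theorem~\ref{thm:qd}. The method here is
not new: direct products of groups of $p$-rank one, and the action on a
unipotent radical, occur in \cite{Q,AS}, and such products underlie the
collections of \cite{DM}. We shorten it by replacing chain computations
with Quillen's join formula, and tables of $p$-ranks and centralizers with
an extremal choice of subspaces.

\begin{lem}\label{lem:join}
\begin{enumerate}
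\item A group $H$ with $\rk_p(H)=1$ and $O_p(H)=1$ has $\QD_p$.
\item A group $H$ has $\QD_p$ if it contains a direct product of groups
with $\QD_p$ whose $p$-ranks add up to $\rk_p(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the complex is discrete and has at least two points. For (2),
\cite[Proposition 2.6]{Q} states that $|\A_p(H_1\times H_2)|$ is homotopy
equivalent to the join $|\A_p(H_1)|*|\A_p(H_2)|$. Top homology groups are
free abelian, so the product has $\QD_p$ by the K\"unneth formula. A
non-zero cycle of the top dimension is not a boundary in $|\A_p(H)|$.
\end{proof}

By (1), we may assume that $r=\rk_p(G)\geq2$. In particular,
$(p,q)\neq(3,2)$ in case (I).

\begin{prop}\label{prop:qdsym}
In case {\rm(i)}, $G$ has $\QD_p$.
\end{prop}

\begin{proof}
An elementary abelian $p$-group acts on an orbit of length $p^a$ through a
quotient of rank $a\leq p^a/p$. So $r=\lfloor n/p\rfloor$. Apply
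Lemma~\ref{lem:join} to $(\Alt_p)^r$ if $p\geq5$, and to $(\Alt_4)^r$ if
$p=3$.
\end{proof}

\begin{lem}\label{lem:pgl}
Let $F$ be a field of characteristic $\ell$, and let $E\leq\PGL_n(F)$ be an
elementary abelian $p$-group. Then $\rk_p(E)\leq n-1$. If the preimage of
$E$ in $\GL_n(F)$ is not abelian, then $F^\times$ has an element of order
$p$, $p$ divides $n$, and $\rk_p(E)\leq n/p+1$.
\end{lem}

\begin{proof}
An abelian preimage is diagonalizable over $\overline F$, and the bound
follows. Otherwise the preimage contains $x,y$ with $yxy^{-1}=\zeta x$ and
$1\neq\zeta\in F$. As $x^p$ is scalar, $\zeta$ has order $p$. Over
$\overline F$, the element $y$ permutes cyclically the $p$ eigenspaces of
$x$, which thus have dimension $n/p$. The elements of $E$ whose lifts
commute with $x$ and $y$ form a subgroup of index at most $p^2$. It embeds
in $\PGL_{n/p}(\overline F)$, since a lift that is scalar on one eigenspace
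is scalar. By induction on $n$, we get $\rk_p(E)\leq2+(n/p-1)\leq n-1$.
\end{proof}

\begin{prop}\label{prop:qdlin}
In case {\rm(L)}, $G$ has $\QD_p$.
\end{prop}

\begin{proof}
Take $E\in\A_p(G)$ of rank $r$. We may assume that its preimage
$\widetilde E\leq\GL(V)$ is abelian. For otherwise $p$ divides $q-1$ and
$n$, and $r\leq n/p+1$. If $n>3$, this is at most $n-2$, and the diagonal
matrices in $\SL(V)$ give a subgroup of that rank. If $n=3$, then
$G=\PGL_3(q)$ by hypothesis, and the diagonal matrices give rank $2$.

Now $\widetilde E$ is a non-cyclic abelian $\ell'$-group. By the theorems
of Schur and Maschke, it preserves a decomposition $V=X\oplus Y$ with
$X,Y\neq0$. The unipotent group $U=1+\Hom(Y,X)$ embeds in $G$, and $E$ acts
faithfully on it. Write $U$ as a direct sum of irreducible
$\FF_\ell E$-modules. Their kernels have index at most $p$ and intersect
trivially. So there are summands $U_1,\dots,U_r$ and a basis
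$e_1,\dots,e_r$ of $E$ such that $e_i$ centralizes $U_j$ exactly when
$i\neq j$. Apply Lemma~\ref{lem:join} to the direct product of the groups
$U_i\langle e_i\rangle$.
\end{proof}

One small unitary group is needed for the orthogonal groups. The next lemma
is a special case of the results in \cite[Section 4]{AS}, and we prove it
by counting.

\begin{lem}\label{lem:u4}
If $p\mid q+1$ and $q\geq4$, then $\PGU_4(q)$ has $\QD_p$.
\end{lem}

\begin{proof}
A \emph{frame} is a set of four pairwise orthogonal non-isotropic points of
the unitary $4$-space. Let $N$ be the number of frames. A unitary space of
dimension $2$ has $q(q-1)$ non-isotropic points, so each orthogonal pair of
non-isotropic points lies in $q(q-1)/2\geq6$ frames. A frame contains six
pairs, so there are at most $N$ such pairs. Choose three points in each
frame, and let $\Delta$ be the simplicial complex generated by these
triples. It has $N$ triangles and at most $N$ edges. Its group of
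$1$-cycles therefore has rank less than $N$, and so $H_2(\Delta)\neq0$.

For a simplex $\sigma$ of $\Delta$, take the isometries that act on each
point of $\sigma$ by a $p$-th root of unity and fix $\sigma^\perp$
pointwise. Their image $E_\sigma$ in $\PGU_4(q)$ is elementary abelian of
rank $|\sigma|$. The common eigenspaces of its preimage are $\sigma^\perp$
and the points of $\sigma$. They determine $\sigma$, because we chose only
one triple in each frame. So $\sigma\mapsto E_\sigma$ embeds the
barycentric subdivision of $\Delta$ in $|\A_p(\PGU_4(q))|$, which has
dimension $2$ by Lemma~\ref{lem:pgl}.
\end{proof}

We use the following textbook facts \cite[Sections 2.5 and 2.9]{KL}. The
group $\GO_2^\epsilon(q)$ is dihedral of order $2(q-\epsilon)$, and an
orthogonal space of dimension at least $3$ contains non-degenerate
$2$-spaces of both types $\epsilon=\pm$. There are isomorphisms
\begin{gather*}
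\Omega_4^+(q)\cong\SL_2(q)\circ\SL_2(q),\\
\mathrm{P}\Omega_6^+(q)\cong\PSL_4(q),\qquad
\mathrm{P}\Omega_6^-(q)\cong\PSU_4(q).
\end{gather*}
The groups $\Sp_n(q)$ and $\SU_n(q)$ for $n\geq2$, and $\Omega(V)$ for
$n\geq3$, are quasisimple, except for $\Omega_4^+(q)$,
$\Sp_4(2)\cong\Sym_6$ and some $\{2,3\}$-groups with $q\leq3$. Under our
hypotheses it follows that $O_p(\Isom(X))=1$ for every non-degenerate
subspace $X$ of $V$, unless $X$ is an orthogonal $2$-space.

\begin{prop}\label{prop:qdforms}
In case {\rm(I)}, $G$ has $\QD_p$.
\end{prop}

\begin{proof}
Choose pairwise orthogonal non-degenerate subspaces $V_1,\dots,V_s$ such
that $p$ divides each $|\Isom(V_i)|$, with $s$ as large as possible. Then
$G$ contains $\prod_i\Isom(V_i)$, so $s\leq r$.

Conversely, let $E\in\A_p(G)$ have rank $r$. For $K\leq E$, let $V_K$ be
the sum of the irreducible $E$-submodules of $V$ with kernel $K$. Then
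$V=\bigoplus V_K$, where $K$ runs over the subgroups of index at most $p$.
If $x\in K\setminus K'$, then $x$ fixes $V_K$ pointwise while
$V_{K'}\leq[V,x]$. So the sum is orthogonal and its summands are
non-degenerate. As $E$ is faithful, $V_K\neq0$ for at least $r$ subgroups
$K$ of index $p$, and $E$ induces an isometry of order $p$ on each of these
$V_K$. Hence $s=r$, and every $\Isom(V_i)$ has $p$-rank $1$.

If no $V_i$ is an orthogonal $2$-space, Lemma~\ref{lem:join} finishes the
proof. Otherwise $V$ is orthogonal and $p\mid q-\epsilon$ for exactly one
sign $\epsilon$. In particular $q\geq4$. Shrinking the $V_i$, we may assume
that all of them are $2$-spaces of type $\epsilon$. Since $r\geq2$, we can
group them in twos and threes. By Lemma~\ref{lem:join}(2), it then suffices
to treat $\GO_4^+(q)$ and $\GO_6^\epsilon(q)$. As in
Remark~\ref{rem:versions}, these have the same posets as
$\SL_2(q)\times\SL_2(q)$ and as $\PSL_4(q)$ or $\PGU_4(q)$. These three
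groups have $\QD_p$ by Lemma~\ref{lem:join}, Proposition~\ref{prop:qdlin}
and Lemma~\ref{lem:u4}, respectively.
\end{proof}

Propositions~\ref{prop:qdsym}, \ref{prop:qdlin} and~\ref{prop:qdforms}
together prove Theorem~\ref{thm:qd}.

\begin{remark}
The proof of \cite[Theorem 4.10]{DM}, in the arXiv version, picks an
isometry of each $V_i$ outside the normalizer of a subgroup of order $p$.
No such isometry exists when $V_i$ is an orthogonal $2$-space, because
$\Isom(V_i)$ is then dihedral. The last paragraph of the proof above
supplies this case.
\end{remark}

The subgroups of Section~\ref{sec:appl} need not be rigid in the cases left
out of Theorem~\ref{thm:main}. For example, when $n\equiv3\pmod4$ the
product of four-groups is centralized by a $3$-cycle. For the almost simple
groups among those cases we refer to \cite{AK}.

\end{document}
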